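# Multi-Sender Disclosure with Costs: Exact Conditions and Sharp Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kartik, Lee, and Suen (2026) show that a disclosure cost makes senders' disclosures strategic substitutes, while a concealment cost makes them complements. They assume a binary state, conditionally independent signals, and linear preferences. I extend their theorem to many states and conditionally correlated signals, provided each sender's evidence concerns a binary fact and the facts are affiliated. Among finite-state, likelihood-ratio-ordered signals, the binary-fact condition is also necessary. I characterize the preferences under which each half of the theorem holds. Finally, I show that a many-sender version needs no restriction on the distribution of signals. With $n$ senders, a disclosure cost bounds the expected number of disclosures independently of $n$, and a concealment cost limits the expected number of concealments to order $\sqrt n$. Both bounds have optimal constants.

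## 1. Introduction

Interested parties often hold evidence on different but related questions. In a liability case, one witness knows whether a product was defective and another knows whether its maker was warned. The court cares about damages, which depend on both. If one witness becomes more forthcoming, does the other say more or less? And what does the court learn when there are many witnesses?

Kartik, Lee, and Suen (2026), henceforth KLS, answer the first question when all evidence concerns one binary state, signals are conditionally independent, and payoffs are linear in the belief of the decision maker (DM). By their Proposition 3, disclosures are strategic substitutes if disclosing is costly, complements if concealing is costly, and strategically independent if neither is. KLS leave general correlation open, treating only perfectly correlated signals. For nonlinear payoffs they give sufficient conditions within a power family. Under a disclosure cost, they find the welfare effect of adding senders to be ambiguous.

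Their examples show that the theorem cannot hold without any assumptions. This paper determines how far it does extend, and what remains true beyond that point.

**Results.** First, the theorem holds whenever each sender's evidence concerns his own binary fact, the facts are affiliated, and each fact is good news about the state (Proposition 1). The state may take any number of values, and signals may be correlated given the state. KLS's model is the case in which every fact equals the state.

Second, binary facts are necessary (Proposition 2). Take a finite state space and a sender whose signals are ordered by likelihood ratio. If his evidence does not reduce to a binary fact, each of the three conclusions fails against some rival.

Third, I characterize the admissible preferences (Proposition 3). With a binary state, substitution holds exactly for an explicit class of concave utilities, whereas complementarity holds only for affine ones. If either conclusion is to hold for all affiliated facts, utility must be affine.

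Fourth, I drop all restrictions on the distribution of signals (Proposition 4). Suppose $n$ senders with linear payoffs are each informed with probability $p$. Let the state have variance $\sigma^2$, and let $c$ be the net cost of disclosure. In every equilibrium,

$$
\mathbb E[\#\text{disclosures}]\le \frac{\sigma^2}{4(1-p)c^2}\ \text{ if } c>0,
\qquad
\mathbb E[\#\text{concealments}]\le \frac{\sigma\sqrt{np(1-p)}}{2|c|}\ \text{ if } c<0.
$$

Neither constant can be improved, for any $p$. With a different constant, the first bound holds for arbitrary continuous monotone preferences.

**Implications.** Under a disclosure cost, the DM's mean squared error stays bounded away from zero however many senders she consults. Under a concealment cost it vanishes, provided signals are exchangeable and identify the state. In KLS's own model I compute the limiting error exactly (Proposition 5). For quadratic loss, this settles when a large symmetric crowd is worse than a single sender. It also shows that, in the DM's best equilibrium, any harm from competition disappears once there are enough senders.

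**Other related literature.** KLS derive their theorem from the result that "information validates the prior" (Kartik, Lee, and Suen, 2021). I keep their insight that a message cost creates disagreement between the marginal sender and the DM, but I replace that result with a covariance identity. The identity uses a change of measure between priors, as in Alonso and Câmara (2016), who also find that two states are special.

Bhattacharya and Mukherjee (2013) and Emons and Fluet (2019) study senders with identical evidence. Frenkel, Guttman, and Kremer (2020) show that outside information can crowd disclosure in or out.

Proposition 4 builds on the principle that few players can be influential (Fudenberg, Levine, and Pesendorfer, 1998; Al-Najjar and Smorodinsky, 2000). Its orthogonality argument is familiar from the analysis of Boolean functions (O'Donnell, 2014). Osborne, Rosenthal, and Turner (2000) obtain low participation in a different model of costly meetings.

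**Outline.** Section 2 sets out the model, and Section 3 studies one sender's best response. Section 4 contains the extension of KLS's theorem and its converses. Section 5 treats many senders, and Section 6 concludes. Proofs are in the Appendix.

## 2. Model

**Players.** The state $\theta\in[0,1]$ has variance $\sigma^2>0$. The DM forms a posterior mean $P$. Each sender $i\in\{1,\dots,n\}$ has a continuous, strictly monotone utility $V_i:[0,1]\to\mathbb R$ over $P$. His bias is $b_i=1$ if $V_i$ is increasing and $b_i=-1$ if it is decreasing. His preferences are *linear* if $V_i(P)=b_iP$.

**Information.** Signals $s_1,\dots,s_n$ take values in standard Borel spaces and have an arbitrary joint distribution with $\theta$. As in Dye (1985), sender $i$ observes $s_i$ with probability $p_i\in(0,1)$, independently of everything else. Otherwise he is uninformed.

**Communication.** An informed sender either discloses ($m_i=s_i$) or conceals ($m_i=\phi$). An uninformed sender must send $\phi$. A strategy is a probability of disclosure $\alpha_i(s_i)$. One strategy *discloses more* than another if it is weakly larger almost everywhere. Null sets of signals are ignored throughout.

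**Message costs.** Sender $i$'s payoff is $V_i(P)-c\,\mathbf 1\{m_i\ne\phi\}$. Thus $c>0$ is a disclosure cost and $c<0$ is a concealment cost.

**Timing.** Messages are simultaneous. The DM takes disclosed evidence at face value, on or off the equilibrium path. If the senders in $J$ disclose $s_J$, then

$$
P=\frac{\mathbb E\big[\theta\prod_{k\notin J}(1-p_k\alpha_k(s_k))\mid s_J\big]}{\mathbb E\big[\prod_{k\notin J}(1-p_k\alpha_k(s_k))\mid s_J\big]}. \tag{1}
$$

Following KLS, $\alpha_i$ is a *best response* to $\alpha_{-i}$ if it is optimal when the DM applies (1) to $(\alpha_i,\alpha_{-i})$. An equilibrium is a profile of mutual best responses. The single-sender game is the case in which all other senders are always silent.

## 3. A Best-Response Benchmark

Say that *evidence concerns binary facts* if there is a random vector $\omega\in\{0,1\}^n$ such that, given $(\theta,\omega)$, signals are independent and the law of $s_i$ depends only on $\omega_i$. In that case I identify $s_i$ with $\Pr(\omega_i=1\mid s_i)$ and assume that its distribution is atomless.

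Fix an upward-biased sender $i$ and drop his subscript where convenient. His signal has distribution $F$ and mean $\pi$. Let $x=\Pr(\omega_i=1\mid m_i=\phi)$ be the *nondisclosure belief*. Bayes' rule can be written in two equivalent ways:

$$
x=\pi-p\int\alpha(s)(s-x)\,dF
\quad\Longleftrightarrow\quad
(1-p)(\pi-x)=p\int(1-\alpha(s))(x-s)\,dF. \tag{2}
$$

Let $\mathbb E_y$ denote expectation when $\omega_i=1$ has probability $y$ and all laws conditional on $\omega_i$ are unchanged. Put $P_y=\mathbb E_y[\theta\mid m_{-i}]$. Type $s$'s gross gain from disclosure is

$$
D(s,x)=\mathbb E_s\big[V(P_s)-V(P_x)\big].
$$

A best response discloses when $D(s,x)>c$ and conceals when $D(s,x)<c$, where $x$ satisfies (2).

Call $D$ *regular* if it is continuous on $(0,1)^2$, strictly decreasing in $x$, and zero when $s=x$. A regular $D$ has the sign of $s-x$. It need not be monotone in $s$, so best responses need not be threshold strategies.

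**Lemma 1.** *Let $D$ and $D'$ be regular, with $|D'|\le|D|$. Best responses exist, and:*

1. *If $c=0$, the best response is unique and does not depend on $D$.*
2. *If $c<0$, all best responses under $D$ have the same nondisclosure belief. If $D$ and $D'$ are strictly increasing in $s$, each has a unique best response, and the one under $D'$ discloses more.*
3. *If $c>0$, there are a most and a least revealing best response. Both disclose less under $D'$ than under $D$.*

*These unique or extremal best responses disclose more when $p$ is higher.*

The strategic effect of other senders therefore turns on whether their information shrinks $|D|$.

## 4. Strategic Substitutes and Complements

Say that binary facts are *affiliated* if two conditions hold. First, the probability mass function $q$ of $\omega$ satisfies

$$
q(\omega\vee\omega')\,q(\omega\wedge\omega')\ge q(\omega)\,q(\omega'). \tag{3}
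$$

Second, $a(\omega):=\mathbb E[\theta\mid\omega]$ is strictly increasing, in the coordinatewise order, on the support of $q$.

KLS's model is the *common-fact* case $\omega_1=\dots=\omega_n=\theta$. Another example has $\theta$ equal to a positively weighted average of facts satisfying (3). A third has all senders investigate one imperfect indicator of $\theta$, so that their errors are correlated.

Replacing $(\theta,\omega)$ by $(1-\theta,\mathbf 1-\omega)$ preserves affiliation. It is therefore enough to study an upward-biased sender.

Say that *the others become more informative* if each $m_j$, $j\neq i$, becomes Blackwell more informative about $\omega_j$. This covers the entry of a sender. It also covers an increase from $(p_j,\alpha_j)$ to $(p_j',\alpha_j')$, since retaining a disclosed $s$ with probability $p_j\alpha_j(s)/(p'_j\alpha'_j(s))$ reproduces the original message.

**Lemma 2.** *With affiliated facts, $D$ is regular. If $V$ is linear, then*

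$$
D(s,x)=\frac{s-x}{x(1-x)}\;\mathbb E_x\big[\operatorname{Cov}_x(\omega_i,\theta\mid m_{-i})\big]. \tag{4}
$$

*In that case $D$ is strictly increasing in $s$, and $|D|$ weakly falls when the others become more informative.*

By (4), the gain from disclosure is proportional to two things: the sender's disagreement with the DM, and the covariance between his fact and the state that the other messages leave unexplained. The cost determines the sign of the marginal type's disagreement. The other senders determine the covariance. Lemmas 1 and 2 together yield the main extension.

**Proposition 1.** *Assume affiliated facts and linear preferences, with any number of senders and any biases. Best responses are threshold strategies, and:*

1. (Independence) *If $c=0$, sender $i$'s unique best response is his single-sender strategy.*
2. (Complements) *If $c<0$, his best response is unique. It discloses more when the others become more informative.*
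3. (Substitutes) *If $c>0$, his most and least revealing best responses disclose less when the others become more informative.*

*In each case, these best responses disclose more when $p_i$ is higher.*

When $c<0$, Tarski's theorem then gives most and least revealing equilibria. In each of them, entry raises every incumbent's disclosure and so weakly benefits the DM in every decision problem. When $c>0$, no sender in any equilibrium discloses more than in his most revealing single-sender equilibrium. Remark 1 in the Appendix discusses strictness and shows that negatively correlated facts can reverse parts 2 and 3.

### 4.1. Which evidence?

To see whether binary facts are needed, let $\theta$ have finite support and give sender $i$ a general ordered signal. Label the signal by its posterior mean $s$, and assume that it has a continuous positive density on $[\underline s,\bar s]$. Assume that the posterior $\nu_s$ over states has full support, is continuous in $s$, and increases with $s$ in the likelihood-ratio order.

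In this subsection, a *rival* is a sender whose evidence concerns a binary fact $\omega_j$, with $h(\theta)=\Pr(\omega_j=1\mid\theta)\in(0,1)$ strictly increasing. Given $\theta$, his fact and signal are independent of everyone else's.

**Proposition 2.** *Assume linear preferences.*

1. *If the posteriors $\{\nu_s\}$ lie on a line, then sender $i$ and any set of rivals have affiliated binary facts. Hence Proposition 1 applies.*
2. *Otherwise, there are a bias $b_i$, a probability $p_i$, a number $\bar c>0$, and two rivals who disclose whenever informed, with the following property. For every $|c|<\bar c$, sender $i$ has a best response to the first rival that discloses strictly less than every single-sender equilibrium. He also has a best response to the second that discloses strictly more than every single-sender equilibrium.*

Thus each of the three conclusions, when required for both biases and all $p_i$, costs of the relevant sign, and rivals, is equivalent to collinearity. Collinearity is the spanning condition of Grossman and Hart (1983). Without it, the marginal type and the DM can agree on the mean of the state while disagreeing about its distribution, and a suitable rival can push that disagreement in either direction.

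### 4.2. Which preferences?

Now let sender $i$ have any continuous, strictly increasing $V$. Fix a class of information structures, with all priors and probabilities of being informed allowed.

Say that $V$ *guarantees substitution* on the class if part 3 of Proposition 1 holds there for every $c>0$. Say that it *guarantees complementarity* if, for every $c<0$, any best response to more informative senders discloses more than any best response to less informative ones. As in KLS, define

$$
T_r(\beta)=\frac{\beta}{\beta+(1-\beta)r},\qquad W_r(\beta)=V(T_r(\beta))-V(\beta).
$$

**Proposition 3.**

1. *In the common-fact model, $V$ guarantees substitution if and only if $W_r$ is convex for every $r>1$. This requires $V$ to be concave. If $V$ is twice differentiable on $(0,1)$, the condition is equivalent to*
$$
\beta^2(1-\beta)^2V''(\beta)-y^2(1-y)^2V''(y)\le 2(\beta-y)\,y(1-y)V'(y)\quad\text{for all } 0<y<\beta<1. \tag{5}
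$$
2. *In the common-fact model, $V$ guarantees complementarity if and only if it is affine.*
3. *On the class of all affiliated facts, each guarantee holds if and only if $V$ is affine.*

KLS use convexity of $W_r$ to compare thresholds, and they verify it for $V(\beta)=\beta^\gamma$ with $0<\gamma\le1$. Part 1 shows that the condition is necessary, and that it remains sufficient when best responses are not thresholds. Part 2 shows that a restriction such as their small concealment cost is unavoidable for every non-affine utility.

**Example 1.** Let $V(\beta)=-(\beta^*-\beta)^2$, with ideal point $\beta^*\ge1$. Write $u=y(1-y)$ and $w=\beta(1-\beta)$. Then (5) reads
$$(y+\beta-1)(u+w)\le2u(\beta^*-y).$$
If the left side is positive, then $w<u$, so the left side is at most $2yu$. Hence $\beta^*\ge2$ is sufficient. Letting $\beta\downarrow y$ and then $y\uparrow1$ shows that it is necessary. In the common-fact model, quadratic loss thus guarantees substitution exactly when $\beta^*\ge2$, and it never guarantees complementarity. ⋄

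## 5. Many Senders

### 5.1. Arbitrary information

Return to the general model of Section 2. Let $N$ be the number of senders who disclose, and let $H$ be the number who are informed but conceal. Put $\bar p=\max_ip_i$. Let
$$\rho=\mathbb E[(\theta-P)^2]/\sigma^2$$
be the share of variance that the DM fails to learn.

**Proposition 4.** *For any joint distribution of the state and signals, any biases, and any equilibrium:*

1. *If $c>0$ and preferences are linear, then*
$$
\mathbb E N\le\frac{\sigma^2\rho(1-\rho)}{(1-\bar p)c^2}\le\frac{\sigma^2}{4(1-\bar p)c^2}
\qquad\text{and}\qquad
\rho\ge\min\{1,(1-\bar p)c^2\}.
$$
*For arbitrary preferences with $|V_i(1)-V_i(0)|\le1$, one has $\mathbb EN\le 1/((1-\bar p)c^2)$.*
2. *If $c<0$ and preferences are linear, then*
$$
\mathbb E H\le\frac{\sigma}{2|c|}\Big(\sum_ip_i(1-p_i)\Big)^{1/2}.
$$
3. *For every $p\in(0,1)$, the constants $1/4$ and $1/2$ are best possible among games in which all $p_i=p$. The order $\sqrt n$ in part 2 is attained with a fixed cost and a fixed distribution of the state.*

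The reason is that whether each sender is informed is independent noise, however correlated the signals are. A bounded estimate cannot respond much to many independent sources of noise. Under a disclosure cost, a sender who speaks must move the estimate by $c$ on average, so few can speak. Under a concealment cost, a sender's gain from concealing is proportional to his gain from speaking, so the same constraint limits concealment.

**Corollary 1.** *Assume linear preferences and $p_i=p$. Let $s_1,s_2,\dots$ be i.i.d. given a random distribution $Q$, and let $\theta$ be a function of $Q$. Along any sequence of equilibria with $n\to\infty$, $\rho\to0$ if $c<0$, while $\rho$ is bounded away from zero if $c>0$.*

Linearity cannot be dropped from part 2 of Proposition 4.

**Example 2.** Let $\theta$ be the sum modulo 2 of two independent fair bits. Half the senders have the first bit as their signal, and half have the second. All have $p_i=p$ and the same increasing, strictly concave $V$. Suppose the first group always conceals and the second always discloses, so that $P=1/2$.

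For $c<0$ the second group has no reason to deviate. A deviation by a member of the first group reveals $\theta$ with probability at least $p$, and otherwise leaves $P$ unchanged. It therefore lowers his expected $V$ by at least $p\,[V(1/2)-(V(0)+V(1))/2]$. If $|c|$ is below this amount, the profile is an equilibrium for every even $n$, and $\mathbb EH=np/2$. ⋄

### 5.2. The limit with a binary state

Consider KLS's model with $c>0$. There is a common fact, preferences are linear, and all senders share $p$ and an atomless $F$ with support $[\underline s,\bar s]$. Fix a nonempty set of biases $B\subseteq\{-1,1\}$, and let there be $k$ senders of each bias in $B$. Call an equilibrium *symmetric* if senders with the same bias use the same strategy. Define

$$
\Delta_1=\bar s-\pi,\qquad \Delta_{-1}=\pi-\underline s,\qquad \Delta=\max_{b\in B}\Delta_b,\qquad \rho^*=\min\{1,c/\Delta\}.
$$

**Proposition 5.**

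1. *Along any sequence of equilibria with $k\to\infty$, $\limsup\rho\le\rho^*$.*
2. *Symmetric equilibria exist for every $k$, and $\rho\to\rho^*$ along any sequence of them.*
3. *Fix any equilibrium with finitely many senders whose biases lie in $B$. For all large $k$, some equilibrium has a weakly lower $\rho$.*

The limit does not depend on $p$, and it depends on $F$ only through its mean and the endpoints of its support. Suppose the DM has quadratic loss and a single-sender equilibrium leaves her with $\rho_0$. A large symmetric crowd is worse for her if $\rho_0<\rho^*$ and better if $\rho_0>\rho^*$.

## 6. Conclusion

The sign of the message cost governs how senders respond to one another well beyond a binary state. The sender-by-sender comparison holds for affiliated binary facts and linear preferences, and Propositions 2 and 3 identify what goes wrong outside that class. The aggregate comparison is more robust: disclosure costs silence almost all of a large group, and concealment costs make almost all informed senders speak, whatever the correlation in their evidence.

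Two limits of the analysis should be noted. Proposition 2 is a converse within the class of ordered signals on finite state spaces, not a classification of every joint distribution. In Proposition 4, I do not claim that the lower bound on $\rho$ or the constant for nonlinear preferences is sharp.

## A. Appendix: Proofs

**Proof of Lemma 1.** Suppose first that $c\le0$, and define
$$\Gamma(x)=p\int_{\{s:\,D(s,x)\le c\}}(x-s)\,dF .$$
The domain of integration lies in $(0,x]$ and expands with $x$. By regularity, $\Gamma$ is nondecreasing and right-continuous, and its left limit $\Gamma(x-)$ is the same integral over $\{D(s,x)<c\}$. Indifferent types may randomize, so by (2) a belief $x$ belongs to a best response exactly when

$$\Gamma(x-)\le(1-p)(\pi-x)\le\Gamma(x). \tag{6}$$

The middle term is strictly decreasing and $0\le\Gamma(x)\le x$. Hence (6) has exactly one solution, and it lies in $(0,\pi]$. Dividing by $p$ shows that the solution weakly falls as $p$ rises, which shrinks the set of concealed signals.

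If $c=0$, the sender conceals exactly when $s<x$, and $\Gamma$ does not depend on $D$. This proves part 1.

If $c<0$ and $D,D'$ are strictly increasing in $s$, the concealed sets $C,C'$ are uniquely determined lower intervals. Since $\Gamma'\le\Gamma$, the corresponding beliefs satisfy $x'\ge x$. If $F(C'\setminus C)>0$, then $C\subset C'$, and
$$(1-p)(\pi-x')=p\int_{C'}(x'-s)\,dF>p\int_C(x-s)\,dF=(1-p)(\pi-x).$$
This contradicts $x'\ge x$, proving part 2.

Now let $c>0$, and define
$$M^+(x)=\pi-p\int_{\{D(s,x)\ge c\}}(s-x)\,dF,\qquad M^-(x)=\pi-p\int_{\{D(s,x)>c\}}(s-x)\,dF.$$
Both domains lie in $(x,1)$ and shrink as $x$ rises. So both functions are nondecreasing self-maps of $[(1-p)\pi,\pi]$. By Tarski's theorem,
$$x_*=\min\{x:M^+(x)\le x\}\quad\text{and}\quad x^*=\max\{x:M^-(x)\ge x\}$$
are fixed points of $M^+$ and $M^-$, respectively. Thus $\mathbf 1\{D(\cdot,x_*)\ge c\}$ and $\mathbf 1\{D(\cdot,x^*)>c\}$ are best responses.

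Every best response satisfies $M^+(x)\le x\le M^-(x)$. It therefore has $x_*\le x\le x^*$ and lies between these two strategies. Replacing $D$ by $D'$ raises $M^\pm$, hence raises $x_*$ and $x^*$, and so shrinks both disclosure sets. Raising $p$ lowers $M^\pm$ and has the opposite effect. ∎

**Proof of Lemma 2.** I use the inequality of Fortuin, Kasteleyn, and Ginibre (1971): under a distribution satisfying (3), any two functions that are nondecreasing on its support have nonnegative covariance.

Under $\mathbb E_x$, and given any subset of the other messages, the law of $\omega$ is proportional to $q(\omega)\prod_kw_k(\omega_k)$ for some nonnegative weights. This law satisfies (3). Messages are independent of $\theta$ given $\omega$. Also, $a(\omega)-\varepsilon\omega_k$ is nondecreasing on the support of $q$ for some $\varepsilon>0$. Every such conditional law therefore satisfies

$$\operatorname{Cov}(\omega_k,\omega_l)\ge0\quad\text{and}\quad\operatorname{Cov}(\theta,\omega_k)\ge\varepsilon\operatorname{Var}(\omega_k)\qquad\text{for all }k,l. \tag{7}$$

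*Regularity.* The estimate $P_x$ is a weighted average of $\mathbb E[\theta\mid\omega_i=1,m_{-i}]$ and $\mathbb E[\theta\mid\omega_i=0,m_{-i}]$. The weight on the first is continuous and nondecreasing in $x$, so by (7) the same is true of $P_x$. The increase is strict when all other senders are silent, an event that has positive probability given either value of $\omega_i$. With bounded convergence, this shows that $D$ is regular.

*The identity.* The density of the law under $\mathbb E_s$ with respect to that under $\mathbb E_x$ is
$$1+\frac{(s-x)(\omega_i-x)}{x(1-x)}.$$
For linear $V$, we have $D(s,x)=\mathbb E_s[\theta-P_x]$. Since $\mathbb E_x[\theta-P_x\mid m_{-i}]=0$, changing measure gives (4). The expected covariance is positive by (7), so $D$ is strictly increasing in $s$.

*More information.* It suffices to improve one message at a time. Let $m_j$ be a garbling of $m'_j$, and let $z$ collect the messages of senders other than $i$ and $j$. Work under $\mathbb E_x$, and put
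$$\mu=\Pr(\omega_j=1\mid m'_j,z),\qquad u_l=\mathbb E[\omega_i\mid\omega_j=l,z],\qquad v_l=\mathbb E[\theta\mid\omega_j=l,z].$$
Values of $z$ that determine $\omega_j$ contribute nothing below and can be ignored. Given $(m'_j,z)$, the means of $\omega_i$ and $\theta$ are $u_0+(u_1-u_0)\mu$ and $v_0+(v_1-v_0)\mu$. The law of total covariance gives

$$
\mathbb E\operatorname{Cov}(\omega_i,\theta\mid m_j,z)-\mathbb E\operatorname{Cov}(\omega_i,\theta\mid m'_j,z)
=\mathbb E\big[(u_1-u_0)(v_1-v_0)\operatorname{Var}(\mu\mid m_j,z)\big]. \tag{8}
$$

By (7), $u_1\ge u_0$ and $v_1\ge v_0$. Hence $|D|$ weakly falls. ∎

**Remark 1.** Take two senders with strictly positively correlated affiliated facts. Then (8) is strictly positive when an informative rival replaces a silent one. So for $c\ne0$, no interior single-sender threshold remains a best response.

Next take two facts with full support and a strictly increasing $a$, but let the odds ratio $q(1,1)q(0,0)/(q(1,0)q(0,1))$ be slightly below one. Reweighting by $w_1(\omega_1)w_2(\omega_2)$ preserves the odds ratio, so the second inequality in (7) still holds for some $\varepsilon>0$. Now $u_1<u_0$, however, and (8) reverses the effect of the other sender in parts 2 and 3 of Proposition 1. ⋄

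**Proof of Proposition 2.** *Part 1.* Write $\nu_s=(1-\lambda(s))\nu_{\underline s}+\lambda(s)\nu_{\bar s}$, where $\lambda(s)=(s-\underline s)/(\bar s-\underline s)$. Draw $\omega_i=1$ with probability $\lambda(s)$. Then draw $\theta$ from $\nu_{\bar s}$ if $\omega_i=1$, and from $\nu_{\underline s}$ otherwise. This reproduces the law of $(s,\theta)$ and makes $s$ independent of $\theta$ given $\omega_i$. By full support and the likelihood-ratio order, $\Pr(\omega_i=1\mid\theta)$ is interior, nondecreasing, and nonconstant.

The facts are independent given $\theta$, so the mass function of $(\theta,\omega)$ is log-supermodular. Marginals of log-supermodular mass functions are log-supermodular (Karlin and Rinott, 1980), which gives (3). Switching any fact from 0 to 1 multiplies a full-support posterior on $\theta$ by a nonconstant, nondecreasing function. Hence $a$ is strictly increasing.

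*Part 2.* Let $\bar\nu$ be the prior, $\pi$ its mean, and $F$ the distribution of $s$.

*Step 1: The marginal type and the DM disagree for some bias and some $p$.* Take an upward bias and $c=0$. By the argument for Lemma 1, each $t\in(\underline s,\pi)$ is the unique single-sender threshold for the $p$ that solves
$$(1-p)(\pi-t)=p\int_{\underline s}^t(t-s)\,dF.$$
The posterior $\nu^\phi(t)$ after silence is proportional to $(1-p)\bar\nu+p\int_{\underline s}^t\nu_s\,dF$. Put
$$Y(t)=\int_{\underline s}^t(\nu_s-\bar\nu)\,dF,\qquad J(t)=\int_{\underline s}^t(\pi-s)\,dF>0.$$
Eliminating $p$, the equality $\nu^\phi(t)=\nu_t$ becomes
$$(\nu_t-\bar\nu)J(t)=(\pi-t)Y(t),$$
that is, $Y'J=YJ'$. If this holds for all $t\in(\underline s,\pi)$, then $Y/J$ is constant. So $\nu_t=\bar\nu+(t-\pi)d_-$ on that interval, for some vector $d_-$.

Likewise, agreement for every $p$ under a downward bias gives $\nu_t=\bar\nu+(t-\pi)d_+$ for $t>\pi$. Since $\int\nu_s\,dF=\bar\nu$, we get $d_-=d_+$, and the posteriors are collinear. So without collinearity there are a bias and a $p$ for which $e:=\nu_t-\nu^\phi(t)\neq0$. By symmetry, take the bias to be upward. Both beliefs have mean $t$, so $\langle e,\theta\rangle=0$, where $\langle\cdot,\cdot\rangle$ sums over states.

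*Step 2: The rivals.* Let
$$h_\pm(\theta)=\tfrac12+\varepsilon\big(\theta\pm\delta e(\theta)\big).$$
Choose $\delta,\varepsilon>0$ so small that $h_\pm$ is interior and strictly increasing, and that $\theta-\kappa h_\pm(\theta)$ is strictly increasing for all $\kappa\in[0,1]$. Give the rival with fact $h\in\{h_+,h_-\}$ any atomless signal about it.

Suppose $i$'s silence induces a full-support belief $\nu$. Let $\kappa(\nu)$ be the difference between the expected final estimate given $\omega_j=1$ and that given $\omega_j=0$. It is continuous in $\nu$. It lies in $(0,1]$ because $h$ is strictly increasing and $m_j$ is informative.

The payoff from concealing is affine in the probability that $i$ assigns to $\omega_j=1$, with slope $\kappa(\nu)$. It equals $\langle\nu,\theta\rangle$ when his own belief is $\nu$. Type $s$'s gain from disclosure is therefore
$$\langle\nu_s-\nu,\ \theta-\kappa(\nu)h\rangle,$$
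which is strictly increasing in $s$. Let $\Phi(\tau)$ be this gain at $s=\tau$ and $\nu=\nu^\phi(\tau)$, with $p$ now held fixed. Every solution of $\Phi(\tau)=c$ is a best-response threshold.

The function $\Phi$ is continuous. Since $\nu^\phi=\bar\nu$ at both endpoints, $\Phi(\underline s)<0<\Phi(\bar s)$. For $h_\pm$ we have $\Phi(t)=\mp\kappa\varepsilon\delta\|e\|^2$. Under $h_+$, choose $t'>t$ with $\Phi(t')<0$. For all small $|c|$ there is then a best-response threshold above $t'$. Under $h_-$ there is likewise one below some fixed $t''<t$.

Finally, the single-sender gain $\tau-\langle\nu^\phi(\tau),\theta\rangle$ is continuous, negative below $t$, and positive above $t$. So for small $|c|$, all single-sender thresholds lie in $(t'',t')$. ∎

**Proof of Proposition 3.** In the common-fact model, $P_x=T_r(P_s)$ with $r=\frac{s(1-x)}{x(1-s)}$. Hence

$$D(s,x)=-\mathbb E_s[W_r(P_s)]. \tag{9}$$

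This depends on the experiment that the others provide, but not on $F$ or $p$. Any two-outcome experiment can be approximated, in the distribution of posteriors, by a rival who has an atomless signal, has $p_j$ near one, and discloses whenever informed. Since $W_r$ is continuous on $[0,1]$, the corresponding gains converge at each $(s,x)$.

*Part 1.* More information induces a mean-preserving spread of $P_s$. If $W_r$ is convex for all $r>1$, then (9) weakly falls whenever $s>x$. The proof of Lemma 1(3) uses the comparison of $D'$ with $D$ only on that region, so substitution follows.

Conversely, suppose $W_r$ is not convex for some $r>1$. Then Jensen's inequality fails for some two-point distribution with mean $s\in(0,1)$. Put $x=T_r(s)<s$. By (9) and approximation, some rival gives $D(s,x)>V(s)-V(x)$. Choose a small $\delta>0$ and a cost $c$ with
$$V(s+\delta)-V(x-\delta)<c<D(s,x).$$
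Let $F$ have mean $x$ and a positive density on its support $[x-\delta,s+\delta]$. Alone, the sender never discloses. Against the rival, every best response has a nondisclosure belief of at most $\pi=x$, so types near $s$ disclose. Substitution fails.

As $r\to\infty$, $W_r\to V(0)-V$ on $[0,1)$. So convexity of all the $W_r$ implies that $V$ is concave. For (5), put $y=T_r(\beta)$. Then
$$T_r'(\beta)=\frac{y(1-y)}{\beta(1-\beta)},\qquad T_r''(\beta)=\frac{2(\beta-y)\,y(1-y)}{\beta^2(1-\beta)^2}.$$
Substituting into $W_r''\ge0$ gives (5).

*Part 2.* Sufficiency follows from Proposition 1. Suppose that $V$ guarantees complementarity. I first establish two properties of $D$ against any rival.

*Claim A: $D(s,x)\ge V(s)-V(x)$ whenever $s<x$.* Otherwise, choose a small $\delta>0$ and a cost $c<0$ with
$$D(s,x)<c<V(s-\delta)-V(x+\delta).$$
Let $F$ have mean $\pi>x$ and a positive density on its support $[s-\delta,x+\delta]$, and take $p<\pi-x$. Alone, the sender discloses everything. By (2), his nondisclosure belief always exceeds $x$, so against the rival he conceals signals near $s$. This contradicts complementarity.

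*Claim B: $D(\cdot,x)$ is nondecreasing on $(0,x)$.* Otherwise, there are a cost $c<0$ and nondegenerate closed intervals $I_1,I_2\subset(0,x)$ such that $D(\cdot,x)>c$ on $I_1$, $D(\cdot,x)<c$ on $I_2$, and $d:=\min I_2-\max I_1>0$.

Take a distribution $F_0$ with a density, concentrated on $I_1\cup(x,1)$, with mean above $x$ and $w:=F_0(I_1)>0$. Fix $p$ with $1-p<pwd/2$. Let $F$ mix $F_0$ with the uniform distribution on $(0,1)$, putting weight $\varepsilon\in(0,1/2]$ on the latter.

Alone, the sender uses a threshold. If he concealed part of $I_2$, he would conceal all of $I_1$, and his nondisclosure belief would exceed $\min I_2$. The right side of the second equation in (2) would then be at least $pwd/2>1-p$, which is impossible. So he discloses $I_2$.

Against the rival, $\Gamma(x)\le\varepsilon<(1-p)(\pi-x)$ when $\varepsilon$ is small. By (6), the nondisclosure belief exceeds $x$, so he conceals $I_2$. This contradicts complementarity.

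By approximation, both claims hold for all two-outcome experiments. Apply Claim A to an experiment with interior posteriors and let $x\to1$. This gives $\mathbb E_sV(P_s)\ge V(s)$, so $V$ is convex.

Apply Claim B to the experiment that reveals state 0 with probability $1-\varepsilon$ in that state, and otherwise gives a null outcome. After the null outcome, type $s$ has posterior $\beta=s/(s+(1-s)\varepsilon)$, and
$$\lim_{x\to1}D(s,x)=-\varepsilon(1-s)\frac{V(1)-V(\beta)}{1-\beta}.$$
This is nondecreasing in $s$. Comparing it with its limit as $s\to0$ gives
$$(1-s)\frac{V(1)-V(\beta)}{1-\beta}\le V(1)-V(0).$$
Every pair $0<s<\beta<1$ arises from some $\varepsilon\in(0,1)$. Fixing $\beta$ and letting $s\to0$ yields $V(\beta)\ge(1-\beta)V(0)+\beta V(1)$. A convex function with this property is affine.

*Part 3.* By parts 1 and 2 and Proposition 1, it remains to show that substitution fails for a concave, non-affine $V$. For such a $V$, choose $c$ with
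$$V(1)-V(1/2)<c<V(1)-\tfrac12\big(V(0)+V(1)\big).$$
Take two independent facts with $\Pr(\omega_j=1)=1/2$. Let $\theta$ equal $0$, $1-\delta$, or $1$ according as none, one, or both of the facts hold. These facts are affiliated.

Alone, sender $i$ gains at most $V(1)-V((1-\delta)/2)$ from disclosure, which is below $c$ for small $\delta$. If $\omega_j$ is revealed, then $D(s,x)\to V(1)-\frac12(V(0)+V(1))$ as $(\delta,s,x)\to(0,1,0)$. So we can fix a small $\delta$, values $s$ and $x$, and a rival who nearly reveals $\omega_j$, such that $D(s,x)>c$. Let $F$ have mean $x$ and a positive density on $(0,1)$. As in part 1, types near $s$ disclose against the rival, although the sender never discloses alone. ∎

**Proof of Proposition 4.** Let $X_i$ indicate that sender $i$ is informed, and let $A_i$ indicate that he would disclose if informed. The $X_i$ are independent of each other and of $(\theta,s,A)$. Let $P_i^1$ and $P_i^0$ be the DM's estimates if $i$ does and does not disclose. Neither depends on $X_i$, and (1) gives $P^1_i=\mathbb E[\theta\mid s_i,m_{-i}]$. Define
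$$G_i=\mathbb E\big[X_iA_i\big(V_i(P_i^1)-V_i(P_i^0)\big)\big],\qquad \xi_i=\frac{A_i(X_i-p_i)}{1-p_i}.$$
Since $V_i(P)=V_i(P^0_i)+X_iA_i(V_i(P_i^1)-V_i(P_i^0))$, averaging over $X_i$ gives

$$G_i=\mathbb E[V_i(P)\,\xi_i]. \tag{10}$$

The $\xi_i$ have mean zero and are orthogonal to each other and to $\theta$. Moreover, $\mathbb E\xi_i^2=p_i\mathbb EA_i/(1-p_i)$.

Because $P$ is a conditional expectation of $\theta$, we have $\operatorname{Var}P=\operatorname{Cov}(P,\theta)=(1-\rho)\sigma^2$. Thus $P-(1-\rho)\theta$ has variance $\rho(1-\rho)\sigma^2$. For any linear combination $Z$ of the $\xi_i$, the Cauchy–Schwarz inequality gives

$$\mathbb E[PZ]=\operatorname{Cov}\big(P-(1-\rho)\theta,\,Z\big)\le\sigma\sqrt{\rho(1-\rho)}\,\sqrt{\mathbb EZ^2}. \tag{11}$$

*Part 1.* Every disclosing type gains at least $c$, so $c\,\mathbb EN\le\sum_iG_i$. Take $Z=\sum_ib_i\xi_i$, for which $\mathbb EZ^2\le\mathbb EN/(1-\bar p)$. With linear preferences, $\sum_iG_i=\mathbb E[PZ]$, and (11) gives the bound on $\mathbb EN$.

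The estimate $P$ lies in $[0,1]$ and is constant on $\{N=0\}$. Hence
$$(1-\rho)\sigma^2=\operatorname{Var}P\le\Pr(N\ge1)\le\mathbb EN\le\frac{\sigma^2\rho(1-\rho)}{(1-\bar p)c^2}.$$
So either $\rho=1$ or $\rho\ge(1-\bar p)c^2$.

For general preferences, write $V_i(y)=V_i(0)+b_i\Pr(\tau_i\le y)$, where the $\tau_i\in[0,1]\cup\{\infty\}$ are auxiliary random variables independent of the game. Order the senders by $\tau_i$, and let $S_l$ be the sum of the first $l$ terms $b_i\xi_i$, with $S_0=0$. By (10),
$$\sum_iG_i=\mathbb E\sum_{i:\,\tau_i\le P}b_i\xi_i\le\mathbb E\max_{0\le l\le n}S_l.$$

Given $(\tau,A)$, the increments of $S$ are independent with mean zero. The variables $R_l=\max_{j\le l}S_j-S_l$ satisfy $R_l=(R_{l-1}-(S_l-S_{l-1}))^+$. By induction, $\mathbb ER_n^2\le\mathbb ES_n^2=\mathbb EZ^2$. Hence $\mathbb E\max_lS_l=\mathbb ER_n\le\sqrt{\mathbb EZ^2}$, an inequality due to Dubins and Schwarz (1988). Therefore $c\,\mathbb EN\le\sqrt{\mathbb EN/(1-\bar p)}$.

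*Part 2.* The indicator of $i$'s silence is $X_i(1-A_i)+(1-X_i)$. The DM observes it, so it is orthogonal to $P-\theta$. Using also $\mathbb E[P_i^1\mid s_i]=\mathbb E[\theta\mid s_i]$ and $\mathbb E\theta=\mathbb EP$,

$$
\begin{aligned}
b_i\mathbb E\big[X_i(1-A_i)(P_i^0-P_i^1)\big]
&=b_i\mathbb E\big[X_i(1-A_i)(P-\theta)\big]\\
&=b_i\mathbb E\big[(1-X_i)(\theta-P_i^0)\big]\\
&=(1-p_i)\,b_i\mathbb E[P-P_i^0]=(1-p_i)G_i.
\end{aligned} \tag{12}
$$

In equilibrium, the left side is at least $|c|$ times the probability that $i$ conceals. Summing over senders gives $|c|\,\mathbb EH\le\mathbb E[PZ]$, now with $Z=\sum_ib_i(1-p_i)\xi_i$. Since $\mathbb EZ^2\le\sum_ip_i(1-p_i)$, the claim follows from (11).

*Part 3.* Let $\theta$ have finite support, and let all senders have linear preferences and an upward bias. Put $\gamma=\sigma^{-1}\sqrt{(1-p)/p}$ and take $n$ large. Given $\theta$, a uniformly random set of
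$$K=n-\lfloor\gamma\sqrt n\,(1-\theta)\rfloor$$
senders have signal 1, and the rest have signal 0. Consider the profile in which exactly signal 1 is disclosed. By symmetry, $P=\mathbb E[\theta\mid N]$. Given $\theta$, $N$ is binomial with parameters $(K,p)$.

Let $\ell_n=\sqrt{np(1-p)}$ and $U_n=(N-pK)/\ell_n$. Observing $N$ is equivalent to observing
$$Y_n=\frac{N-p(n-\gamma\sqrt n)}{\ell_n}=\frac\theta\sigma+U_n+o(1).$$
Let $U$ be standard normal and independent of $\theta$. Put $Y=\theta/\sigma+U$ and $\psi(y)=\mathbb E[\theta\mid Y=y]$.

The de Moivre–Laplace local limit theorem and Bayes' rule over the finitely many states give $P-\psi(Y_n)\to0$, uniformly over bounded values of $Y_n$. Since $P$ is bounded and $\mathbb EU_n^2\le1$,
$$\mathbb E[PU_n]\to\mathbb E[\psi(Y)U]=\mathbb E\psi'(Y)=\mathbb E\operatorname{Var}(\theta\mid Y)/\sigma=:\zeta>0.$$
The first equality is Gaussian integration by parts, and the second follows by differentiating Bayes' rule. By (10), $\sum_iG_i=\ell_n(\zeta+o(1))/(1-p)$.

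Let $d_1$ and $d_0$ be the two types' gross gains from disclosure. Identity (12) does not use optimality, so
$$d_1\,\mathbb EN=\sum_iG_i,\qquad -d_0\,\mathbb EH=(1-p)\sum_iG_i.$$
For large $n$ we therefore have $d_0<0<d_1$, and the profile is an equilibrium for every $c\in[d_0,d_1]$. Since $\mathbb EN\sim np$,
$$(1-p)\,d_1^2\,\mathbb EN\to\zeta^2,\qquad |d_0|\,\mathbb EH/\ell_n\to\zeta.$$
Also $\mathbb EH\sim p\gamma(1-\mathbb E\theta)\sqrt n$, so $d_0$ has a negative limit. Any fixed cost strictly between that limit and zero yields concealment of order $\sqrt n$.

Taking $c=d_1$ or $c=d_0$, it remains to bring $\zeta/\sigma$ arbitrarily close to $1/2$. Let $\vartheta=(\theta-\mathbb E\theta)/\sigma$, let $\varphi$ be the standard normal density, and put $\mu_l(y)=\mathbb E[\vartheta^l\varphi(y-\vartheta)]$. Then
$$\zeta/\sigma=\mathbb E\operatorname{Var}(\vartheta\mid\vartheta+U)=\int\big(\mu_2-\mu_1^2/\mu_0\big)\,dy.$$
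Let $\theta$ be the average of $M$ independent fair bits, and let $M\to\infty$. Then $\vartheta$ converges weakly to a standard normal, so each $\mu_l(y)$ converges to its Gaussian counterpart. The integrand is nonnegative. By Fatou's lemma, $\liminf\zeta/\sigma$ is at least the Gaussian value, which is $1/2$. ∎

**Proof of Corollary 1.** The case $c>0$ is part 1 of Proposition 4. Let $c<0$, and fix a measurable set $C$ of signals. The number of disclosed signals in $C$, divided by $np$, differs from $\sum_iX_i\mathbf 1\{s_i\in C\}/(np)$ by at most $H/(np)$. By part 2 of Proposition 4 and the law of large numbers, it converges in probability to $Q(C)$.

The state is an $L^2$ limit of bounded continuous functions of finitely many variables $Q(C)$. The messages therefore admit estimators of $\theta$ whose mean squared error tends to zero, and $P$ does at least as well. ∎

**Proof of Proposition 5.** Consider a sequence of equilibria and, in each, a sender of bias $b$ whose probability of disclosure $\lambda$ tends to zero. Take $b=1$, the other case being symmetric. His threshold tends to $\bar s$, and (2) gives $|x-\pi|\le\lambda$.

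With a common fact, for every $m_{-i}$,
$$|P_x-P_\pi|\le\tfrac14\Big|\log\frac{x}{1-x}-\log\frac{\pi}{1-\pi}\Big|\to0.$$
Since $P=P_x$ with probability at least $1-\lambda$, it follows that $\mathbb E(\theta-P_\pi)^2/\sigma^2=\rho+o(1)$. Also $D(s,x)-D(s,\pi)=\mathbb E_s[P_\pi-P_x]$. Applying (4) at $\pi$, with $\omega_i=\theta$, gives
$$D(s,x)=(s-\pi)\rho+o(1)\quad\text{uniformly in }s.$$
Types just below the threshold conceal, and some type discloses if $\lambda>0$. Hence

$$\Delta_b\,\rho\le c+o(1),\qquad\text{and}\qquad \Delta_b\,\rho\ge c-o(1)\ \text{ whenever }\lambda>0. \tag{13}$$

*Part 1.* By Proposition 4, $\mathbb EN$ is bounded. So among the $k$ senders of each bias, at least one has $\lambda=O(1/k)$. The first inequality in (13), together with $\rho\le1$, gives the claim.

*Part 2.* For existence, consider common thresholds $(t_b)_{b\in B}$. Let $D_b$ be the gross gain of a bias-$b$ sender's threshold type when the DM conjectures these thresholds. It is continuous in the thresholds because $F$ is atomless. Map each $t_b$ to the point of $[\underline s,\bar s]$ nearest to $t_b-b(D_b-c)$. Brouwer's theorem gives a fixed point, and this is an equilibrium because gains are monotone in the signal.

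In symmetric equilibria, every sender has $\lambda=O(1/k)$. If nobody discloses, then $\rho=1\ge\rho^*$. Otherwise, (13) gives $\rho\ge c/\Delta-o(1)$. Combined with part 1, this shows that $\rho\to\rho^*$.

*Part 3.* Let the given equilibrium leave the share $\rho_0$ unlearned. If $\rho_0\le c/\Delta$, add senders who never disclose. Each has $x=\pi$, so by (4) his gain from disclosing is at most $\Delta\rho_0\le c$. The incumbents' incentives are unchanged, so this is an equilibrium with $\rho=\rho_0$. If instead $\rho_0>c/\Delta$, then $\rho_0>\rho^*$, and part 2 supplies a strictly better equilibrium for all large $k$. ∎
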